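# Model sets and almost automorphy: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aujogue proved that a repetitive Meyer multiple set is a model multiple set if and only if its hull is almost automorphic. He deduced this from an embedding theorem. We give short, self-contained proofs of both theorems. The internal group is a subgroup of the maximal equicontinuous factor, and a finite covering argument gives its topology explicitly. We use no Ellis semigroup, regional proximality, group completion or earlier characterization of model sets.

## 1. Statements and background

Throughout, $G$ is a second countable locally compact abelian group, for example $\mathbb R^d$. A set is *locally finite* if it meets every compact set in a finite set.

A *pattern* (a Delone multiple set in [1]) is a finite family $\Lambda=(\Lambda_i)_{i\in I}$ of relatively dense subsets of $G$ whose union $\underline\Lambda$ is uniformly discrete. It is *Meyer* if $\underline\Lambda-\underline\Lambda\subseteq\underline\Lambda+F_0$ for some finite set $F_0$.

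**The hull.** Suppose $\underline\Lambda-\underline\Lambda$ is locally finite. The *hull* $X$ of $\Lambda$ is the closure of its translates, where two patterns are close if they agree on a large compact set after a small translation. It is compact and metrizable, and $G$ acts on it continuously. The pattern is *repetitive* exactly when $X$ is minimal, and then all members of $X$ have the same finite patches up to translation [13]. Directly from the definition of the topology:

> **(C)** If $\Lambda^\alpha\to\Lambda$, then $\Lambda_i$ is the set of limits of points $x_\alpha\in\Lambda_i^\alpha$.

**The maximal equicontinuous factor.** For minimal $X$, this consists of a compact abelian group $T$, a continuous homomorphism $\iota:G\to T$ with dense range, and a continuous surjection $\pi:X\to T$ with
$$\pi(\Lambda-t)=\pi(\Lambda)+\iota(t).$$
Every continuous equivariant map from $X$ to a rotation on a compact abelian group equals $\psi\circ\pi$ plus a constant, for some continuous homomorphism $\psi$ (see [4]). In particular, the group $\mathcal E(X)$ of topological eigenvalues is $\{\chi\circ\iota:\chi\in\widehat T\}\cong\widehat T$. The hull is *almost automorphic* if some fibre of $\pi$ is a single point.

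**Model patterns.** A *cut and project scheme* consists of a locally compact abelian group $H$, a subgroup $\Gamma\subseteq G$, and a homomorphism $\gamma\mapsto\gamma^*$ from $\Gamma$ to $H$. The range must be dense, and the graph $\Sigma$ must be discrete and cocompact in $G\times H$. Write $\mathfrak P(V)=\{\gamma\in\Gamma:\gamma^*\in V\}$.

A *window* is a family $(W_i)_{i\in I}$ of nonempty compact subsets of $H$, each the closure of its interior $W_i^\circ$, for which a nonsingular $w\in H$ exists. Here $w$ is *nonsingular* if $\Gamma^*$ misses every $\partial W_i+w$. A *model pattern* with parameter $(t,w)\in G\times H$ is a family $\Delta$ with
$$\mathfrak P(W_i^\circ+w)-t\ \subseteq\ \Delta_i\ \subseteq\ \mathfrak P(W_i+w)-t\qquad(i\in I).$$
It is *nonsingular* if $w$ is, in which case both inclusions are equalities.

Let $X_{MS}$ be the set of repetitive model patterns of the given scheme and window. The *redundancy group* is the compact group
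$$R=\{r\in H: W_i+r=W_i\text{ for all }i\}.$$
These are the definitions used in [1].

**Theorem A.** *A repetitive Meyer pattern in $G$ is a model pattern if and only if its hull is almost automorphic.*

**Theorem B.** *Let $X$ be the hull of a repetitive Meyer pattern in $G=\mathbb R^d$. There are a cut and project scheme and a window with the following properties.*

1. *$(G\times H)/\Sigma\cong T$ as compact groups.*
2. *Every member of $X$ is contained, colour by colour, in a member of $X_{MS}$. The nonsingular patterns are residual in $X_{MS}$, and each is the colourwise union of the patterns in a fibre of $\pi$.*
3. *$\mathcal E(X_{MS})$ is a subgroup of $\mathcal E(X)$, with quotient isomorphic to $\widehat R$.*

### Previous proofs

Baake, Lenz and Moody [5] characterized regular model sets dynamically, and Lee and Moody [10] treated several colours. Theorems A and B for $\mathbb R^d$ are Theorems 1 and 2 of Aujogue [1]. His proof uses:

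- Ellis semigroups of locally compact systems;
- the Barge–Kellendonk description of the fibres of $\pi$ by strong regional proximality [6];
- Veech's theorem on points of openness;
- the torus parametrization [10, 13].

The simplest earlier proof of Theorem A that I know is Aujogue's later note [2], for one colour and general $G$. It translates almost automorphy into a condition on approximate return times, and then into one on exact return times. It then quotes Schlottmann's characterization of nonsingular model sets [12]. The construction of the scheme and window, by completing a topological group, lies inside that quoted theorem. The note does not prove Theorem B.

### What is new

The contribution is the proof. Let $W\subseteq T$ be the image of the patterns that contain the origin. The internal group is the subgroup generated by $W$, which is the same underlying group as in [1]. We take as its basic neighbourhoods of zero the sets
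$$(W-W)\cap U,\qquad U\text{ a neighbourhood of }0\text{ in }T.$$
Lemma 1 shows that this gives a cut and project scheme as soon as **the union of the patterns in one fibre of $\pi$ is locally finite**. For a one-point fibre that condition is trivial.

Lemma 1 and Proposition 2 together thus replace both Schlottmann's construction and the reductions in [2]. Checking the same condition for an arbitrary fibre gives Theorem B. We also prove the classical converse direction. Apart from the background above, we use only elementary facts about topological groups and, for Theorem B, Baire's theorem and Pontryagin duality.

Several ingredients have precedents. The first step of Lemma 1 is an elementary instance of the fact that a compact approximate subgroup generates a locally compact group; see Machado [11]. Proposition 3 is the torus parametrization of [10, 13]. Lemma 4 uses Lagarias's almost linear address map [9], obtained by Hyers's argument [8]. It also uses the resulting map to a torus, which Allendes Cerda and Coronel [3] obtained from a groupoid Gottschalk–Hedlund theorem. We get that map by a direct semicontinuity argument for the classical theorem [7]. Everything needed from these ingredients is proved below.

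## 2. The internal group

Let $X$ be the hull of a repetitive Meyer pattern. All its members have the same difference set $D=\underline\Lambda-\underline\Lambda$. Write $2D=D+D$ and $3D=D+D+D$. The Meyer property shows that $D$ is locally finite and that $2D=D-D\subseteq D+(F_0-F_0)$. Hence $2D$ and $3D$ are locally finite.

Define the compact sets
$$\Xi_i=\{\Lambda\in X:0\in\Lambda_i\},\quad \Xi=\bigcup_i\Xi_i,\quad W_i=\pi(\Xi_i),\quad W=\pi(\Xi),\quad K=W-W.$$
Since $x\in\Lambda_i$ means $\Lambda-x\in\Xi_i$, we have, for every $y\in T$,
$$\{x\in G: y+\iota(x)\in W_i\}=\bigcup_{\pi(\Lambda)=y}\Lambda_i. \tag{1}$$

For each $\Lambda\in X$, the patterns $\Lambda-x$ with $x\in\Lambda_i$ are dense in $\Xi_i$. Indeed, by minimality any $\Lambda'\in\Xi_i$ is a limit of translates $\Lambda-t_n$. By (C) there are $x_n\in\Lambda_i$ with $x_n-t_n\to0$, and then $\Lambda-x_n\to\Lambda'$. Therefore
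$$\pi(\Lambda)+\iota(\Lambda_i)\ \text{ is a dense subset of }W_i. \tag{2}$$

Fix any base point $\Lambda^0\in\Xi$, put $S=\underline{\Lambda^0}$, and normalize $\pi$ so that $\pi(\Lambda^0)=0$. Then $0\in S\subseteq D$. By (2), $W$ is the closure of $\iota(S)$, and so $K$ is the closure of $\iota(D)$.

Choose a compact set $B$ with $G=S+B$. Then $2D\subseteq S+F$, where $F=3D\cap B$ is finite. Applying $\iota$ and taking closures gives
$$T=W+\iota(B),\qquad K\subseteq K+K\subseteq W+\iota(F). \tag{3}$$

**Lemma 1.** *Suppose that $\iota^{-1}(W)$ is locally finite. Let $H$ be the subgroup of $T$ generated by $W$, and put $\Gamma=\iota^{-1}(H)$ and $\gamma^*=\iota(\gamma)$.*

*The sets $K\cap U$, with $U$ a neighbourhood of $0$ in $T$, form a neighbourhood base at $0$ for a locally compact group topology on $H$. This topology agrees with that of $T$ on $W$. With it, $(H,\Gamma,*)$ is a cut and project scheme, and*
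$$\theta(t,w)=\iota(t)-w$$
*induces an isomorphism of compact groups $(G\times H)/\Sigma\to T$.*

*Proof.* **The topology.** Consider the finitely many compact sets $W+\iota(f)$, $f\in F$, which cover $K+K$. If one of them contains $0$, then $\iota(f)\in-W$, so that set lies in $K$. The others all miss some neighbourhood $U_0$ of $0$. Hence
$$(K+K)\cap U_0\subseteq K.$$
Given $U$, choose a neighbourhood $V$ of $0$ with $V-V\subseteq U\cap U_0$. Since $K=-K$,
$$(K\cap V)-(K\cap V)\subseteq K\cap U.$$
So the sets $K\cap U$ define a group topology on $H$. It is finer than the one induced by $T$, hence Hausdorff.

For $w\in W$ we have $W-w\subseteq K$, so
$$W\cap\bigl(w+(K\cap U)\bigr)=W\cap(w+U).$$
Thus the two topologies agree on $W$. It follows that $W$ is compact in $H$, and so is the neighbourhood $K=W-W$ of zero.

**The scheme.** The homomorphism $\theta:G\times H\to T$ is continuous, with kernel $\Sigma$. By (3), $\iota^{-1}(K)\subseteq\iota^{-1}(W)+F$ is locally finite. Hence $\Sigma\cap(C\times K)$ is finite for a compact neighbourhood $C$ of $0$ in $G$, and $\Sigma$ is discrete.

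By (3) again, $\theta$ maps the compact set $B\times(-W)$ onto $T$. So $\Sigma$ is cocompact, and the induced continuous bijection $(G\times H)/\Sigma\to T$ is an isomorphism.

Finally, $T=W+\iota(B)$ gives $H=W+\Gamma^*$. Since $S^*$ is dense in $W$, the group $\Gamma^*$ is dense in $H$. ∎

Interiors and boundaries of the $W_i$ are always taken in $H$.

## 3. A one-point fibre is a model pattern

**Proposition 2.** *If $\pi^{-1}(0)=\{\Lambda^0\}$, then $\Lambda^0$ is a nonsingular model pattern.*

*Proof.* By (1), $\iota^{-1}(W_i)=\Lambda_i^0$. So Lemma 1 applies, and $\mathfrak P(W_i)=\Lambda_i^0$.

We show that $x^*\in W_i^\circ$ for each $x\in\Lambda^0_i$. Choose an open set $O\subseteq G$ with $O\cap 2D=\{0\}$. The patterns $\Lambda\in X$ for which $\Lambda_i$ misses $x+O$ form a compact set that does not contain $\Lambda^0$. Its image under $\pi$ therefore misses an open neighbourhood $U$ of $0$.

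Let $t\in D$ with $\iota(t)\in U$. Since $\pi(\Lambda^0-t)=\iota(t)$, some $x'\in\Lambda_i^0$ satisfies $x'-t\in x+O$. Then $(x'-x)-t\in O\cap2D$, so $x+t=x'\in\Lambda_i^0$. This proves
$$x^*+(\iota(D)\cap U)\subseteq W_i.$$
As $U$ is open, taking closures in $T$ gives $x^*+(K\cap U)\subseteq W_i$. Thus $x^*\in W_i^\circ$.

By (2), $W_i^\circ$ is therefore dense in $W_i$. Moreover $\mathfrak P(W_i^\circ)=\Lambda_i^0=\mathfrak P(W_i)$. So $0$ is nonsingular, $(W_i)$ is a window, and $\Lambda^0$ is the model pattern with parameter $(0,0)$. ∎

## 4. The hull of a model pattern

In the next proposition the scheme and the window are arbitrary. Let
$$q:G\times H\to Z=(G\times H)\big/\bigl(\Sigma+(\{0\}\times R)\bigr)$$
be the quotient map, which is open. The group $Z$ is compact. We let $s\in G$ act on it by adding $q(s,0)$. All orbits are dense because $\Gamma^*$ is dense in $H$.

**Proposition 3.** *The set $X_{MS}$ is a single minimal hull, and the nonsingular model patterns form a dense $G_\delta$ subset of it. Its maximal equicontinuous factor is $Z$, and each nonsingular pattern is alone in its fibre.*

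*Proof.* For an $R$-invariant set $V\subseteq H$ and $z=q(t,w)$,
$$x\in\mathfrak P(V+w)-t\iff -z\in q(\{x\}\times V). \tag{4}$$
So we may regard $z\in Z$ as the parameter. If $\Delta$ has parameter $z$, then $\Delta-s$ has parameter $z+q(s,0)$.

**A model pattern $\Delta$ has a compact hull $X_\Delta$.** Its differences lie in the locally finite set $\bigcup_{i,j}\mathfrak P(W_i-W_j)$. By density of orbits, $q(G\times W_i^\circ)=Z$. By compactness, $q(C\times W_i^\circ)=Z$ for some compact $C\subseteq G$. By (4), every translate of $\Delta_i$ meets $C$, so $\Delta_i$ is relatively dense.

**The parameter in $Z$ is unique.** Suppose $\Delta$ has parameters $(t,w)$ and $(t',w')$. Then $t-t'\in\Gamma$, so after adding an element of $\Sigma$ we may assume $t=t'$. Since $\Gamma^*$ is dense in $H$ and $W_i^\circ$ is dense in $W_i$, the closure of $(\Delta_i+t)^*$ equals both $W_i+w$ and $W_i+w'$. Hence $w-w'\in R$.

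**Parameters pass to limits.** Let $\Delta^\alpha\to\Delta'$ be a net of model patterns in $X_\Delta$, with parameters $z_\alpha\to z$. We check both inclusions using (C) and (4).

- If $x\in\Delta_i'$, choose $x_\alpha\in\Delta_i^\alpha$ converging to $x$. Then $-z_\alpha\in q(\{x_\alpha\}\times W_i)$, and compactness of $W_i$ gives $-z\in q(\{x\}\times W_i)$.
- If $-z\in q(\{x\}\times W_i^\circ)$, let $O$ be any open neighbourhood of $x$. Eventually $-z_\alpha$ lies in the open set $q(O\times W_i^\circ)$, so $\Delta_i^\alpha$ meets $O$. Hence $x\in\Delta'_i$.

Thus $\Delta'$ is a model pattern with parameter $z$.

**Conclusion.** Since $Z$ is compact, every member of $X_\Delta$ is a model pattern. The parameter map $\rho:X_\Delta\to Z$ has closed graph, so it is continuous. It is equivariant, hence onto. A nonsingular parameter belongs to only one model pattern. Therefore *the hull of any model pattern contains every nonsingular one, as a one-point fibre of $\rho$.*

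It follows that the hull of a nonsingular pattern is minimal, and that it equals the hull of every repetitive model pattern. This hull is therefore $X_{MS}$. The singular parameters form the $\sigma$-compact set $-q(G\times\bigcup_i\partial W_i)$. So the nonsingular patterns form a nonempty invariant $G_\delta$ set, which is dense by minimality.

Finally, up to a constant, $\rho:X_{MS}\to Z$ factors through a surjective homomorphism $\psi$ from the maximal equicontinuous factor of $X_{MS}$. Since $\rho$ has a one-point fibre, so does $\psi$. Hence $\psi$ is an isomorphism. ∎

**Proof of Theorem A.** The hull of a repetitive model pattern is almost automorphic by Proposition 3.

Conversely, suppose that some member of $X$ is alone in its fibre. Its translates have the same property, so we may take one of them as the base point $\Lambda^0\in\Xi$. By Proposition 2 it is a nonsingular model pattern. By Proposition 3 its hull $X$ equals $X_{MS}$, so every member of $X$ is a model pattern. ∎

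## 5. The embedding theorem

Now let $G=\mathbb R^d$. We return to the notation of Section 2, with an arbitrary base point $\Lambda^0\in\Xi$. Let $\Gamma_0$ be the group generated by $S$.

**Lemma 4.** *The set $\iota^{-1}(W)$ is locally finite and contained in $\Gamma_0$.*

*Proof.* **Step 1: integer coordinates are almost linear.** Choose $\lambda:\mathbb R^d\to S$ such that $\lambda(t)-t$ is bounded and $\lambda(x)=x$ on $S$. The elements
$$\lambda(s+t)-\lambda(s)-\lambda(t)$$
form a bounded subset $E$ of $2D$, so $E$ is finite. Modulo the group generated by $E$, we have $\lambda(t)\equiv n\lambda(t/n)$ for all $n\geq1$. Hence $\Gamma_0$ is generated by the finite set $E\cup\{\lambda(t):|t|\le1\}$. As $\Gamma_0$ is torsion-free, there is an isomorphism $a:\Gamma_0\to\mathbb Z^m$. Let $P:\mathbb R^m\to\mathbb R^d$ be the linear extension of $a^{-1}$.

The map $f=a\circ\lambda$ satisfies $|f(s+t)-f(s)-f(t)|\le M$ for some constant $M$. Terms $k$ and $k+1$ of the sequence $2^{-k}f(2^kt)$ thus differ by at most $2^{-k-1}M$. So
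$$L(t)=\lim_{k\to\infty}2^{-k}f(2^kt)$$
exists, is additive, and satisfies $|L-f|\le M$. It is bounded on the unit ball, hence linear. Also $PL(t)=\lim_k2^{-k}\lambda(2^kt)=t$.

Consequently the homomorphism $c=a-L:\Gamma_0\to\mathbb R^m$ satisfies $Pc=0$, and $|c|\le M$ on $S$. In particular $c$ is bounded on $D$.

**Step 2: a map to a torus.** For $\Lambda\in\Xi$ we have $\underline\Lambda\subseteq D$. Define, coordinate by coordinate,
$$h(\Lambda)=\sup_{x\in\underline\Lambda}c(x),\qquad h'(\Lambda)=\sup_{x\in\underline\Lambda}\bigl(-c(x)\bigr).$$
If $\Lambda^n\to\Lambda$ in $\Xi$, then each point of $\underline\Lambda$ eventually belongs to $\underline{\Lambda^n}$, by (C) and local finiteness of $D$. So the coordinates of $h$ and $h'$ are lower semicontinuous. But $h+h'=\sup_Dc$ is constant, because every $\Lambda$ has difference set $D$. Therefore $h$ is continuous.

For $\Lambda\in\Xi$ and $x\in\underline\Lambda$, we have
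$$h(\Lambda-x)=h(\Lambda)-c(x)\equiv h(\Lambda)+Lx\pmod{\mathbb Z^m}. \tag{5}$$
For arbitrary $\Lambda\in X$, choose $x\in\underline\Lambda$ and put
$$g(\Lambda)=h(\Lambda-x)-Lx\ \in\ \mathbb R^m/\mathbb Z^m.$$
By (5) this does not depend on $x$. It is continuous by (C), and $g(\Lambda-t)=g(\Lambda)+Lt$. By maximality of $T$, the map $g$ is constant on the fibres of $\pi$.

**Step 3: the fibre over zero.** Let $x\in\iota^{-1}(W)$. By (1), $x\in\underline\Lambda$ for some $\Lambda$ with $\pi(\Lambda)=0$. The equality $g(\Lambda)=g(\Lambda^0)$ says that, for some $\gamma\in\Gamma_0$,
$$Lx+v=a(\gamma),\qquad\text{where } v=h(\Lambda^0)-h(\Lambda-x). \tag{6}$$
As shown before (2), $\Lambda-x$ is a limit of patterns $\Lambda^0-x_n$ with $x_n\in S$. By (5), $v=\lim c(x_n)$, so $Pv=0$ and $|v|\le M$.

Applying $P$ to (6) gives $x=\gamma\in\Gamma_0$, and then $|a(x)|\le|Lx|+M$. Since $a$ is injective with values in $\mathbb Z^m$, a bounded set contains only finitely many such $x$. ∎

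**Proof of Theorem B.** Lemmas 4 and 1 give the scheme and assertion 1.

**The window.** By (3), $W-W\subseteq W+\iota(\Gamma_0)$. So $W+\iota(\Gamma_0)$ is a group, and it equals $H$. By Lemma 4, $\Gamma=\iota^{-1}(W)+\Gamma_0=\Gamma_0$, which is countable.

The closed sets $\gamma^*-\partial W_i$ are nowhere dense in $H$. Baire's theorem gives a point $w$ outside all of them, that is, a nonsingular point. Choose $\Lambda$ with $\pi(\Lambda)=-w$. By (2), $\iota(\Lambda_i)-w$ is a dense subset of $W_i$. In particular $\Lambda_i\subseteq\Gamma$, so this subset misses $\partial W_i$. Thus $W_i$ is the closure of its interior, and $(W_i)$ is a window.

**Assertion 2.** For every $(t,w)\in G\times H$, formula (1) reads
$$\mathfrak P(W_i+w)-t=\bigcup_{\pi(\Lambda)=\theta(t,w)}\Lambda_i. \tag{7}$$
So every nonsingular model pattern is the union of a fibre. These patterns are residual in $X_{MS}$ by Proposition 3.

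Consider the set of $\Lambda\in X$ contained in some member of $X_{MS}$. It is invariant, and nonempty by (7). It is closed by (C) and compactness of $X_{MS}$. By minimality it is all of $X$.

**Assertion 3.** By Proposition 3, $\theta$ identifies the maximal equicontinuous factor of $X_{MS}$ with $T/R$, on which $G$ acts through $\iota$. Under $\mathcal E(X)\cong\widehat T$, the group $\mathcal E(X_{MS})$ is therefore the annihilator $R^\perp$. Finally, $\widehat T/R^\perp\cong\widehat R$. ∎

**Remark.** In [1, Theorem 6.1] the fibres of $\pi$ are called strong regional proximality classes, and the fibre in assertion 2 is chosen over a particular residual subset of $T$. Any residual set $T^0$ can be prescribed here. By (7), a nonsingular $\Delta$ is the union of the fibre over *each* lift of $\rho(\Delta)$ under the open map $\kappa:T\to T/R$. So it suffices to show that residually many $\Delta$ have a lift in $T^0$.

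Let $T^0\supseteq\bigcap_nO_n$ with $O_n$ open and dense, and let $(V_k)$ be a countable base of $T$. The sets $\kappa(V_k)\setminus\kappa(V_k\cap O_n)$ are nowhere dense. If $z$ avoids them all, each $O_n$ is dense in $\kappa^{-1}(z)$, which therefore meets $T^0$. Finally, $\rho$ pulls nowhere dense sets back to nowhere dense sets, because finitely many translates of any nonempty open set cover $X_{MS}$.
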